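# Exact scaling of the conductivity and the interface in multilayer adsorption of dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the porous deposit formed by dimers falling on a line of $L$ sites, a fraction $p_0$ of them horizontal. Simulations have suggested a conductivity exponent $0.754$ at the percolation threshold, an Einstein relation valid only near $p_0=1$, and an interface of fractal dimension $4/3$. We prove that the asymptotic behavior is different, for every $p_0>0$. From the threshold up to any height polynomial in $L$, a deposit of height $H$ has a spanning cluster of mass of order $LH$ and conductance of order $H/L$. A random walk crosses it and returns in a mean time of order $L^2$. Hence the conductivity exponent at the threshold is $1$, and the Einstein relation holds for all $p_0>0$. The interface, including its fjords, has length of order $L$ and box-counting dimension $1$. These estimates are sharp up to constant factors. They follow from a local connection estimate that is uniform in time and in system size.

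## I. Introduction

A sediment carries current along the contacts made while it was deposited. If its pores occur on all scales, transport can be anomalous, as on a critical percolation cluster. If the pores have a characteristic size, the material should behave at large scales as an ordinary conductor. Simulations may fail to separate these alternatives, because a logarithmic correction can resemble a small power over several decades.

Palacios, Kundu, Santos and Gomes [1] examined this question for horizontal and vertical dimers falling on a line. They fitted power laws to the percolation height and to the mass and conductivity of the spanning cluster. They concluded that the Einstein relation holds only when almost all dimers are horizontal, and that the interface has the dimension of a self-avoiding walk for $p_0>0.2$. Related numerical work concerns the crevices in ballistic deposits [2] and the conductivity of sediments of rods [3].

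Rigorous work on ballistic deposition has mostly concerned the height of the standard monomer model. It includes a law of large numbers [4], a path representation [5], and a recent linear variance bound with concentration [6]. Chatterjee [7] bounded the time-averaged first moment of the height difference between neighboring columns. These results do not show that neighboring parts of the deposit touch, which is the information needed for lateral transport. We know of no earlier determination of the order of the conductance, or of the length of the interface with its fjords.

In this paper we determine both for the model of Ref. [1]. The main step is to show that the tops of neighboring columns are joined through nearby dimers, with stretched-exponential tails that do not deteriorate as the deposit grows.

Section II defines the model and states two auxiliary estimates. Section III gives the main theorem and treats percolation (III A), the fractal dimension (III B), conductivity and diffusion (III C), and the interface (III D). Section IV concludes. The auxiliary estimates are proved in the appendices.

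## II. Model and method details

### A. The deposit

The columns are $1,\dots,L$, with $L\ge3$, and the heights $h_t(x)$ are initially zero. Each column has a Poisson clock of rate $1-p$. When it rings, a vertical dimer raises that column by $2$. Each edge $(x,x+1)$ has a clock of rate $p$. When it rings, a horizontal dimer falls and both heights become
$$\max\{h(x),h(x+1)\}+1 .$$
With $p=p_0L/(L-1+p_0)\in[p_0,1]$, the sequence of arrivals is exactly that of Ref. [1].

We fix $p_0\in(0,1]$. Unless stated otherwise, positive constants $c,C$ depend only on $p_0$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. A *chain* is a nearest-neighbor sequence of occupied cells.

We define the clocks on all of $\mathbb Z$ and for all real times. The deposit uses only those inside $[1,L]$ at positive times. The history of all clocks up to time $s$ is $\mathcal F_s$.

### B. Paths

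A *path* $\gamma$ is a column-valued function of time that can cross an edge only when that edge rings. It *meets* every ring on its current column and on the two adjacent edges. Its weight $W(\gamma)$ counts $2$ for each vertical ring and $1$ for each horizontal ring that it meets. Its displacement is $\Delta(\gamma)$ and its duration is $|\gamma|$. Forward and backward paths have the same statistics.

As in Ref. [5], induction over the arrivals shows that $h_t(x)$ is the largest weight of a backward path from $(x,t)$ to time $0$. Here the path must stay in $[1,L]$, and only rings inside $[1,L]$ are counted. We call a maximizer a *geodesic*.

We use three elementary facts.

First, let $\nu_t$ be the largest number of rings met by a path of duration $t$ from a given point. Rings are met at rate at most $2$, and each offers at most two choices. Thus
$$P(\nu_t\ge m)\le \frac{2^m(2t)^m}{m!}\le e^{-m}\qquad(m\ge30t).\tag{1}$$

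Second, the *greedy* path, which moves in a given direction whenever it can, has a Poisson displacement of mean $pt$. No path from the same point overtakes it.

Third, the pointwise minimum and maximum of two paths are paths. Counting ring by ring gives
$$W(\gamma\wedge\Gamma)+W(\gamma\vee\Gamma)=W(\gamma)+W(\Gamma).\tag{2}$$

### C. Growth on a tilted substrate

Let $X_t(a)$ be the maximum of $W+a\Delta$ over paths on $\mathbb Z$ of duration $t$ from the origin. Concatenation shows that its mean is superadditive, so
$$\Lambda(a)=\lim_{t\to\infty}\frac{EX_t(a)}t=\sup_t \frac{EX_t(a)}t.\tag{3}$$
The function $\Lambda$ is even and convex. Greedy paths and Eq. (1) give $p|a|\le\Lambda(a)\le60+p|a|$, so its slopes lie in $[-p,p]$. Set $a_*=1+120/p_0$.

**Lemma 1.** For every $\delta>0$ there are $c,C$, depending also on $\delta$, such that for integer $t$ and $|a|\le a_*+1$,
$$P\big(|X_t(a)-\Lambda(a)t|\ge t^{1/2+\delta}\big)\le Ce^{-t^c}.$$

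**Lemma 2.** There are tilts $a_*\ge b_0>b_1>\cdots>0$ and widths $1\ge d_0\ge d_1\ge\cdots$, with $d_k\ge\exp[-C(5/4)^k]$, such that the velocities
$$v_k^\pm=\pm\frac{\Lambda(b_k\pm d_k)-\Lambda(b_k)}{d_k}$$
satisfy $0\le v_k^-\le v_k^+\le p$ and $v_{k+1}^+\le v_k^--d_k$.

Lemma 2 takes the place of the curvature assumption in Newman's multiscale control of geodesics [8]. Regularity of limit shapes has recently been obtained for other planar models [9,10]. We do not use those results.

## III. Results and discussion

Let $H_{max}$ be the maximum height. Let $T_c$ be the first time a chain joins columns $1$ and $L$, and let $H_c=H_{max}(T_c)$. For $t\ge T_c$ we consider the following quantities.

- $S_{max}$ is the number of cells in the spanning cluster, which is unique (Sec. III B).
- $G$ is its conductance. Adjacent occupied cells are joined by unit resistors, and columns $1$ and $L$ are the electrodes.
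- $t_w$ is the mean time for a simple random walk to go from one electrode to the other and back. Each electrode is contracted to one vertex.
- The *exterior* consists of the vacant cells reachable from above through vacant cells, with diagonal steps allowed. The *interface* is the set of cell sides between exterior and occupied cells. We write $\mathcal N(r)$ for the number of boxes of side $r$ needed to cover it.

**Theorem.** Let $p_0\in(0,1]$ and $D\ge2$. With probability tending to one as $L\to\infty$,
$$\tfrac13\log L\le T_c\le(\log L)^C,$$
and the following hold simultaneously for all $t\in[T_c,L^D]$.

**(a)** $H_{max}\asymp t$ and $S_{max}\asymp LH_{max}$.

**(b)** $G\asymp H_{max}/L\asymp S_{max}/L^2$ and $t_w\asymp L^2$.

**(c)** The interface has length $\asymp L$, and $\mathcal N(r)\asymp L/r$ for $1\le r\le L$.

The theorem covers both stopping rules of Ref. [1], namely the percolation threshold and $H_{max}=L$. Table I compares the results.

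| Quantity | Fits in Ref. [1] | Theorem |
|---|---|---|
| $H_c$ | $AL^\nu+c$, $\nu=0.11$–$0.16$ | between $c\log L$ and $(\log L)^C$ |
| Mass at the threshold | $L^\alpha$, $\alpha=1.25$–$1.27$ | $\asymp LH_c$ |
| Conductance at the threshold | $L^{-0.754}$ | $\asymp H_c/L$ |
| Einstein relation | only near $p_0=1$ | every $p_0>0$ |
| Interface dimension | about $4/3$ | $1$ |

*Table I. Numerical estimates and asymptotic behavior.*

### A. Percolation

We first bound height differences using local events. We then show that gaps between neighboring clusters close quickly.

Choose a large constant integer $\tau_1$ and set $\tau_{k+1}=\lceil\tau_k^{5/4}\rceil$. By Lemma 2 we may assume $d_k\ge\tau_k^{-1/20}$ for $k\ge1$.

Fix an integer point $(x,s)$ and put $\tau=\tau_k$. Consider backward paths on $\mathbb Z$, of integer duration $r$, that start at integer points within $100\tau$ columns of $x$ and stay in the time interval $[s-\tau,s]$. Call $(x,s)$ *$k$-good* if:

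1. Every such path meets at most $30r+\tau^{1/2}$ rings.
2. For each starting point and duration, the maximum of $W+b\Delta$ is within $\tau^{0.6}$ of $\Lambda(b)r$, whenever $|b|\in\{b_k,b_k\pm d_k\}$.
3. The rightward greedy path from $(x-1,s)$ and the leftward one from $(x+1,s)$ each travel at least $p\tau-\tau^{2/3}$ in time $\tau$.

This event depends only on the rings in $(s-\tau,s]$ within $132\tau$ columns of $x$. In condition 2, use Eq. (1) for $r\le\tau^{1/2}$ and Lemma 1 for larger $r$. A union bound gives
$$P\big((x,s)\text{ is $k$-bad}\big)\le Ce^{-\tau_k^c},\tag{4}$$
with constants independent of $\tau_1$.

**Lemma 3.** Let $x\in[1,L]$ and $s\ge\tau_1$. If $(x,s)$ is $k$-good for all $k\ge1$, then $h_s(y)\ge h_s(x)-62\tau_1$ for each neighbor $y\in[1,L]$ of $x$.

*Proof.* By symmetry take $y=x-1$. Let $\gamma$ be a geodesic from $(x,s)$, and write $\gamma(r)$ for its position at time $s-r$. Choose $K$ with $\tau_K\le s<\tau_{K+1}$. We prove by downward induction that
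$$\gamma(\tau_k)\le x+v_k^-\tau_k\qquad(1\le k\le K).\tag{5}$$

Take $2\le k\le K+1$ and put $T=\min(\tau_k,s)$. Let $\Gamma$ be any maximizer of $W+b_k\Delta$ among backward paths on $\mathbb Z$ of duration $T$ from $(x+\lceil\tau_k^{2/3}\rceil,s)$.

Apply condition 2 to $\Gamma$ and to its part after an integer duration $r$. The initial part then satisfies
$$W+b_k\Delta\ge\Lambda(b_k)r-2\tau_k^{0.6}.$$
Subtracting this from the upper bounds at the tilts $b_k\pm d_k$ gives
$$v_k^-r-3\tau_k^{0.65}\le\Delta\le v_k^+r+3\tau_k^{0.65}.$$
Condition 1 controls the motion between integer times. So for all real $r\le T$,
$$x+1+v_k^-r\le\Gamma(r)\le x+v_k^+r+2\tau_k^{2/3}.\tag{6}$$

In particular $\Gamma\ge2$. Hence $\gamma\wedge\Gamma$ stays in $[1,L]$ and visits a boundary column only when $\gamma$ does. If $k\le K$, it ends at $\gamma(T)$, by Eqs. (5) and (6). If $k=K+1$, the endpoint of $\gamma$ is unconstrained. In both cases it is a competitor for the initial part of $\gamma$, and it meets no more rings outside $[1,L]$ than $\gamma$ does. Thus $W(\gamma\wedge\Gamma)\le W(\gamma)$ on $[0,T]$.

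By Eq. (2), $W(\gamma\vee\Gamma)\ge W(\Gamma)$. Since $b_k>0$, the path $\gamma\vee\Gamma$ is another maximizer and obeys Eq. (6). Therefore
$$\gamma(\tau_{k-1})\le x+v_k^+\tau_{k-1}+2\tau_k^{2/3}\le x+v_{k-1}^-\tau_{k-1},$$
because $d_{k-1}\tau_{k-1}\ge\tau_{k-1}^{0.95}\ge2\tau_k^{2/3}$. This proves Eq. (5).

Now $v_1^-\le p-d_0$, so by condition 3 the greedy path from $(x-1,s)$ catches $\gamma$ within time $\tau_1$. Follow the minimum of these two paths for that time, and then follow $\gamma$. By condition 1, at most $62\tau_1$ of the weight of $\gamma$ is lost. ∎

To follow the gaps we use *marks*, which play the role of the shocks of Ref. [2]. At an integer time $s_0\ge0$, put a mark on every edge of $[1,L]$. When an edge rings, its marks move to the neighboring edge on the side of the lower column. They are removed if the two heights are equal or if that neighboring edge does not exist.

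The marks have the following property:

> If an edge is unmarked at time $t$, the tops of its two columns are joined by a chain. The dimers of this chain fell after $s_0$ and are met by backward paths from those columns at time $t$.

This follows by induction over the rings. A vertical dimer touches the old top and changes no marks. Suppose that $(x,x+1)$ rings with $h(x+1)\ge h(x)$. The new dimer joins its own two columns. It also touches the old top of $x+1$, which settles the edge $(x+1,x+2)$. If $(x-1,x)$ is unmarked afterwards, it was unmarked before. Moreover, either the heights were equal or $(x,x+1)$ was unmarked. In both cases the old top of $x$ is joined to the new dimer.

Call an edge $e$ *smooth* if the height differences across it and its neighboring edges are at most $62\tau_1$. A mark on a smooth edge is removed within unit time with conditional probability at least some $c_0>0$. To see this, let both neighboring edges ring once, let the lower one ring until the heights agree, and then let $e$ ring. For $e=(1,2)$, let $(2,3)$ ring until $h(2)\ge h(1)$, and then let $e$ ring. The other wall is symmetric. In each case we prescribe a bounded sequence of rings and forbid all others touching the columns involved.

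For integers $1\le n\le s$, call $(e,s)$ *$n$-calm* if every path starting at time $s-n$ within $300n$ columns of $e$ meets at most $60n$ rings up to time $s+1$. Paths may wait, so this also bounds the speed of any path entering the region. It bounds the speed of marks too, since a path can always stay on a column of a mark's edge.

Let $A_n(e,s)$ be the event that $(e,s)$ is not $n$-calm, or that a mark placed at time $s-n$ lies on $e$ at some time in $[s,s+1]$. Outside this event, the tops at $e$ are joined by a chain at every time in $[s,s+1]$. Its dimers fell after time $s-n$ and within $62n$ columns of $e$, so it has at most $Cn^2$ cells.

**Proposition 4 (local connection).** Uniformly in $L$, $e$ and $s\ge n$,
$$P(A_n(e,s))\le Ce^{-n^c}.$$
Moreover, with probability tending to one, the following holds for all $n\le s\le L^D$. The number of edges $e$ for which $A_n(e,s)$ occurs is at most $CLe^{-n^c}+L^{3/4}$, and it is zero if $n\ge(\log L)^C$.

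*Proof.* We may take $n$ large. By Eq. (1), calmness fails with probability at most $Ce^{-n}$. Under calmness, only marks starting within $62n$ columns of $e$ can reach it. Follow one of them over the integer times $r\in[s-n/2,s)$.

For $\tau_k\le\sqrt n$, let $I_k(r)$ indicate that the mark is present and that one of the four columns nearest to it is $k$-bad at time $r$. The mark jumps at rate at most one. Also, $k$-badness at time $r$ is independent of $\mathcal F_{r-\tau_k}$. Hence Eq. (4) and a union bound over its possible positions give
$$E[I_k(r)\mid\mathcal F_{r-\tau_k}]\le Ce^{-\tau_k^c}\le2^{-k-4}$$
when $\tau_1$ is large.

Apply Azuma's inequality to each residue class of $r$ modulo $\tau_k$. Each class has at least $\sqrt n/4$ terms, and $4^k\le\tau_k^{1/2}\le n^{1/4}$. Except with probability $Ce^{-n^c}$, the average of $I_k$ is then at most $2^{-k-3}$ for every such $k$. In that case some $I_k(r)$ equals one for at most one eighth of the times.

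Also, the probability that the mark survives until $s$ after occupying a smooth edge at $n/4$ or more of these times is at most $(1-c_0)^{n/4}$. Both estimates hold conditionally on $\mathcal F_{s-n}$.

Let $A'_n$ be the event that calmness fails, or that it holds and a relevant mark has one of these two exceptional behaviors. Then
$$P(A'_n\mid\mathcal F_{s-n})\le Ce^{-n^c}.$$
For $\tau_k>\sqrt n$, let $B_{k,n}$ be the event that some integer point within $130n$ columns of $e$, at a time in $[s-n,s]$, is $k$-bad. Its probability is at most $C\tau_k^4e^{-\tau_k^c}$. Lemma 3 gives
$$A_n\subset A_n'\cup\bigcup_{k:\,\tau_k>\sqrt n}B_{k,n},$$
which proves the first assertion.

For the second, a union bound excludes all events with $n$ or $\tau_k$ at least $(\log L)^C$. Given $\mathcal F_{s-n}$, the event $A'_n$ depends only on rings within $400n$ columns of $e$. The event $B_{k,n}$ depends only on rings within $C(n+\tau_k)$ columns. All the remaining ranges of dependence are thus polylogarithmic.

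Split the edges into residue classes and apply Hoeffding's inequality, conditionally in the case of $A_n'$. Each count exceeds its mean by more than $L^{2/3}$ with probability at most $e^{-L^{1/4}}$. Summing over $k$ and taking a union bound over $n$ and $s$ completes the proof. ∎

**Corollary 5.** Uniformly in $L$, $x$ and $t$,
$$P\big(|h_t(x+1)-h_t(x)|\ge m\big)\le Ce^{-m^c}.$$

*Proof.* Take $n=\lfloor c\sqrt m\rfloor$ with $c$ small. If $n\le t$, a height difference of $m$ rules out a chain of $Cn^2$ cells, so Proposition 4 applies. If $t<n$, use Eq. (1). ∎

Let $\rho(e,s)$ be the smallest power of two $n\le s$ for which $A_n(e,s)$ does not occur, and set $\rho=\infty$ if there is none. From now on we work on the event of Proposition 4. Summing over $n$ gives, for all $s\le L^D$,
$$\sum_{e:\,\rho(e,s)<\infty}\rho(e,s)^4\le CL,\qquad
\#\{e:\rho(e,s)=\infty\}\le CLe^{-s^c}+L^{3/4}.\tag{7}$$
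For $s\ge(\log L)^C$ every $\rho$ is finite, so all the tops are connected. This is the upper bound on $T_c$.

At time $\frac13\log L$, each odd column is empty with probability at least $L^{-2/3}$, independently of the other odd columns. Some column is therefore empty with probability tending to one, which is the lower bound.

Finally, by Eq. (1), we may assume that for all $t\ge\frac13\log L$ every path in $[1,L]\times[0,t]$ meets at most $30\lceil t\rceil$ rings. Consequently
$$H_{max}\le Ct,\qquad S_{max}\le CLt.\tag{8}$$

### B. Fractal dimension of the percolation cluster

Fix $t\in[T_c,L^D]$. We construct many crossings with little overlap.

The *pillar* of column $m$ consists of its top dimer, a dimer on which that one rests, and so on down to the substrate. It lies within $31\lceil t\rceil$ columns of $m$. Together with the vacant cells above it, the pillar crosses the deposit from bottom to top. By planarity, every chain crossing an interval of columns that contains the pillar must meet it. In particular, the spanning cluster is unique.

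Let $J$ be the set of integers in $[t/2,t]$. Call $e$ *defective* if $\rho(e,s)=\infty$ for some $s\in J$. There are no defective edges when $t\ge2(\log L)^C$. For smaller $t$, Eq. (7) and $t\ge\frac13\log L$ give
$$t^4\,\#\{\text{defective edges}\}=o(L).\tag{9}$$
For nondefective $e$, let $\pi(e,s)$ be the chain from Sec. III A, with $n=\rho(e,s)$, that joins its tops at time $s$.

Put $\ell=100\lceil t\rceil$, and let $U$ be the set of columns within $\ell$ of a defective edge. For each $s\in J$, concatenate the chains $\pi(e,s)$ from left to right, and pass each component $[x_1,x_2]$ of $U$ as follows.

If $x_1>1$, the edges between $x_1$ and $x_1+\ell$ are nondefective. Their chains therefore meet the pillar of $x_1+\ell/2$. If $x_2<L$, the same holds for the pillar of $x_2-\ell/2$. Since $t\ge T_c$, some chain crosses $[x_1,x_2]$ within those columns, and it meets these pillars too. Use the pillars to switch onto this chain and off it. No switch is needed at a wall.

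After erasing loops we have a crossing $P_s$ of the whole deposit. Each of its bonds lies in $U$ or in some $\pi(e,s)$.

Let $\theta(b)$ be the fraction of $s\in J$ for which $P_s$ uses the bond $b$. By Eqs. (8) and (9), $U$ contains $o(L/t)$ bonds. Hence
$$\sum_b\theta(b)^2\le o(L/t)+\frac1{|J|^2}\sum_{(e,s),(e',s')}|\pi(e,s)\cap\pi(e',s')|,$$
where $|\cdot|$ counts bonds.

Suppose two chains intersect and $\rho(e',s')\le\rho(e,s)=\rho$. They share a dimer, so $|e-e'|\le C\rho$ and $|s-s'|\le\rho$. For a given $(e,s)$ there are at most $C\rho^2$ such pairs $(e',s')$, and each overlap has size at most $C\rho^2$. Equation (7) now yields
$$\sum_b\theta(b)^2\le o(L/t)+\frac C{t^2}\sum_{s\in J}\sum_{e}\rho(e,s)^4\le\frac{CL}t,\tag{10}$$
with the inner sum over nondefective edges.

Each crossing has at least $L-1$ bonds, and the cluster has at most $2S_{max}$ bonds. By the Cauchy–Schwarz inequality,
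$$(L-1)^2\le\Big(\sum_b\theta(b)\Big)^2\le C S_{max}\,L/t.$$
Thus $S_{max}\ge cLt$ and $H_{max}\ge ct$. Together with Eq. (8), this proves part (a).

The mass exponent $D_f=\lim\log S_{max}/\log L$ is therefore $1$ at the threshold and $2$ at $H_{max}=L$.

### C. Electrical conductivity and diffusion

We use three standard facts about networks of unit resistors [11]:

- The resistance is at most the energy of any unit flow (Thomson's principle).
- The conductance is at most the energy of any potential with unit drop (Dirichlet's principle).
- The mean round-trip time of the walk is twice the number of bonds times the resistance.

Send a current $1/|J|$ along each $P_s$. This is a unit flow of magnitude at most $\theta(b)$ on the bond $b$, so Eq. (10) gives $G\ge ct/L$. The potential $(x-1)/(L-1)$ gives $G\le S_{max}/(L-1)^2$. Therefore
$$G\asymp\frac{H_{max}}L\asymp\frac{S_{max}}{L^2},\qquad t_w\asymp\frac{S_{max}}G\asymp L^2,\tag{11}$$
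which proves part (b).

Define the diffusion exponent by $t_w\sim L^{D_w}$. Then $D_w=2$, and the Einstein relation $G\sim L^{D_f-D_w}$ holds for every $p_0>0$. At the threshold it reads $G=L^{-1+o(1)}$. At $H_{max}=L$ the conductance is bounded above and below by positive constants, so the deposit has a nonvanishing bulk conductivity.

Equation (11) also suggests a reading of the data of Ref. [1]. It predicts that the effective mass and conductance exponents sum to $2$, even while both are distorted by the slowly growing factor $H_c$. The fitted values sum to between $2.00$ and $2.02$. The test of the Einstein relation in Ref. [1] instead used $D_f$ and $D_w$ fitted to density correlations and to mean-square displacements at finite times. Those fits need not describe transport over the full length $L$.

### D. Fractal properties of the interface

For every edge $e$, choose a chain $\pi_e$ joining its two tops at time $t$. If $e$ is nondefective, it can be chosen with at most $C\rho(e,\lfloor t\rfloor)^2$ cells. Otherwise, use the two pillars and a crossing of the columns within $\ell$ of $e$, which takes at most $Ct^2$ cells. With $|\pi_e|$ the number of cells, Eqs. (7) and (9) give
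$$\sum_e|\pi_e|^2\le CL.\tag{12}$$

We show that these chains enclose all the fjords. Call a cell a *sky cell* if it lies above the top of its column. Take a vacant route from above to an exterior cell that is not a sky cell. Let $(x,y)$ be the last sky cell on the route and $(x',y')$ the next cell. Then $x'=x\pm1$ and $h(x)\le y'<h(x')$.

Let $e$ be the edge between $x$ and $x'$. Close $\pi_e$ into a loop by going up both columns to height $h(x')+1$ and joining them there. The loop consists of occupied cells and sky cells, so the rest of the route avoids it.

Consider the upward ray starting midway between the two columns at height $y'+\frac12$. It crosses the loop only at the closing bond, because column $x$ is vacant above $h(x)$. The loop therefore has nonzero winding number around $(x',y')$. A nearest-neighbor or diagonal step between cells off the loop cannot change this number. The whole remaining route thus lies in the bounding rectangle of the loop.

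We also have $|h(x')-h(x)|\le|\pi_e|$. It follows that the interface is contained in a union of squares, one for each $e$, of half-side $|\pi_e|+3$ and centered at one of the tops of $e$. By Eq. (12), its length is at most $CL$.

For box counting, the chains $\pi_e$ form a connected curve of length at most $CL$. The squares with $|\pi_e|\le r$ lie within distance $Cr$ of this curve, so $CL/r$ boxes cover them. The other squares require at most $C\sum_e|\pi_e|^2/r^2\le CL/r$ boxes.

The lower bounds hold because the interface contains the upper side of the top cell of every column. This proves part (c). Forbidding diagonal steps only shrinks the exterior, so the same bounds hold under that convention. ∎

## IV. Conclusion

For every $p_0>0$, the multilayer deposit of dimers scales as an ordinary conductor from the moment it first spans the substrate. Its mass, conductance, crossing time and interface length are now determined up to constant factors. The anomalous powers fitted in Ref. [1] for the threshold height, mass and conductance, and for the interface, cannot persist as $L\to\infty$.

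Our constants are not explicit, so we do not estimate the size at which the asymptotic regime begins. We also do not determine the exact order of $H_c$, prove that the bulk conductivity converges, or obtain a Brownian limit for the walk. The case $p_0=0$, where the columns grow independently, is not covered.

## Appendix A: Proof of Lemma 1

We follow Kesten's martingale method [12]. A ring can have an unbounded effect on the height, so we compare a time slice with the insertion of extra time. A related estimate on the growth of the maximum appears in Ref. [6].

Fix a small $\delta$, take $t$ large, and put $\ell=t^\delta$. Let $f_k(y)$ be the best value of $W+a\Delta$ from the origin to $(y,k)$, with $f_k(y)=-\infty$ if that point is unreachable. Define
$$\Phi_r(f)=E\max_y\,[f(y)+X_r^y(a)],$$
where $X^y_r$ starts from column $y$ in a fresh environment. Then
$$M_k=E[X_t(a)\mid\mathcal F_k]=\Phi_{t-k}(f_k).$$

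If $f$ is finite only in $[-30t,30t]$, $r\le t$ and $s\le C\ell$, then
$$0\le\Phi_{r+s}(f)-\Phi_r(f)\le C\ell.\tag{A1}$$
The lower bound follows by waiting. For the upper bound, the last $s$ time units start from a set of columns of mean size $O(t)$. By Eq. (1), they contribute at most $C(s+\log t)$ on average.

Except with probability $Ce^{-\ell/2}$, all paths from the origin stay in $[-30t,30t]$ and meet at most $\ell$ rings in each unit time interval. On this event,
$$f_{k-1}(y)\le f_k(y)\le\max_{|y'-y|\le\ell}f_{k-1}(y')+C\ell.$$

Evolve $f_{k-1}$ through an independent environment for a time $s=\lceil2\ell/p\rceil$, obtaining $\tilde f\ge f_{k-1}$. With probability at least $1/2$, all greedy paths from $[-30t,30t]$ travel at least $\ell$, and then $\tilde f\ge f_k-C\ell$. With $r=t-k$, we get
$$\Phi_{r+s}(f_{k-1})=E\Phi_r(\tilde f)\ge\tfrac12\Phi_r(f_{k-1})+\tfrac12\Phi_r(f_k)-C\ell.$$
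Together with Eq. (A1), this gives $|M_k-M_{k-1}|\le C\ell$ on the stated event.

Truncate the increments at $C\ell$ and recenter them. The original increments have $L^2$ norm $O(t)$, so the Cauchy–Schwarz inequality bounds the total expected change by $Ct^2e^{-\ell/4}$. Azuma's and Markov's inequalities give
$$P\big(|X_t(a)-EX_t(a)|\ge t^{1/2+2\delta}\big)\le Ce^{-t^{\delta/2}}.$$

Finally, split a path of duration $2t$ at time $t$ and maximize the second half over its $O(t)$ possible starting columns. The last bound and Eq. (1) yield
$$EX_{2t}(a)\le2EX_t(a)+Ct^{1/2+2\delta}.$$
Iterating gives $0\le\Lambda(a)t-EX_t(a)\le Ct^{1/2+2\delta}$. Since $\delta$ is arbitrary, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

Let $\mu=\Lambda''$, a nonnegative measure. We first show that $\Lambda$ has no isolated kink, even approximately.

**Lemma 6.** There is an integer $M\ge3$, depending only on $p_0$, with the following property. If $|a|\le a_*$, $0<\varepsilon\le\frac12$, $\eta=\varepsilon^M$ and $\mu([a-\eta,a+\eta])\ge\varepsilon$, then
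$$\mu\big([a-\varepsilon,a+\varepsilon]\setminus[a-2\eta,a+2\eta]\big)\ge\eta.$$

The idea is that an isolated kink makes lateral motion cheap, which forces small fluctuations. A change of measure in a narrow corridor contradicts this. That last device is the Mermin–Wagner type argument used in Refs. [13,14].

*Proof.* Suppose there is a counterexample $(p,a,\varepsilon)$ for every $M$. Put $N=\lceil\varepsilon^{-\sqrt M}\rceil$ and let $M\to\infty$. Then $N\to\infty$, $1/\varepsilon=N^{o(1)}$, and $\eta$ is smaller than every fixed power of $1/N$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than every fixed power of $1/N$. Write $Y\prec Z$ if $Y\le N^\delta Z$ w.o.p. for every $\delta>0$.

Durations below are integers bounded by an arbitrary fixed power of $N$, and the estimates are uniform in that range. By a union bound, they hold simultaneously for polynomially many durations and integer starting points. By Eq. (1), the weight and displacement in unit time are $\prec1$.

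Let $v_+$ be the right derivative of $\Lambda$ at $a+2\eta$, and $v_-$ the left derivative at $a-2\eta$. Put $g=v_+-v_-\ge\varepsilon$ and $\bar v=(v_++v_-)/2$. For $\sigma=\pm$ and $0\le b\le\varepsilon$, our supposition gives
$$|\Lambda(a+\sigma b)-\Lambda(a)-\sigma bv_\sigma|\le5\eta.$$
Define the centered weight, the offset, and their combination by
$$w=W+a\Delta-\Lambda(a)|\gamma|,\qquad u=\sigma(\Delta-v_\sigma|\gamma|),\qquad f=w+\tfrac\varepsilon2u.$$
Lemma 1 at the tilts $a$ and $a+\sigma\varepsilon$ shows that every path satisfies
$$f+\tfrac\varepsilon2|u|\prec|\gamma|^{1/2}.\tag{B1}$$

Let $\Gamma_T$ maximize $f$ among paths of duration $T$ from the origin. Lemma 1 at the tilt $a+\sigma\varepsilon/2$ gives $-f(\Gamma_T)\prec\sqrt T$. For any piece of $\Gamma_T$ between integer times, apply Eq. (B1) to the other two pieces and then to the piece itself. This gives
$$|f|,\ |u|,\ |w|\prec\sqrt T\quad\text{on every such piece}.\tag{B2}$$

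For $0<\chi\le\frac12$, let $Q(\chi)$ be the following statement:

> There is $\xi<1$ such that, for each $\sigma$ and $\tau$, some path of duration $\tau$ from the origin has $-w\prec\tau^\chi$ and $|u|\prec\tau^\xi$.

Equation (B2) proves $Q(\frac12)$. In Steps 1–3 we assume $Q(\chi)$, and $\delta>0$ is arbitrarily small.

*Step 1: reaching a target.* We claim that w.o.p. any two integer points with time difference $\tau\ge N^\delta$ and displacement $x$, where $|x-\bar v\tau|\le g\tau/4$, are joined by a path with
$$w\ge-N^{2\delta}\tau^\chi.$$

When time $r$ remains, let $y$ be the remaining displacement minus $\bar vr$, and suppose $|y|\le gr/4$. Follow a path from $Q(\chi)$ for a time $s=\lfloor r/10\rfloor$, with $\sigma$ the sign of $y$. The new value satisfies
$$|y'|\le\frac{gr}4-\frac{gs}2+|u|\le\frac{g(r-s)}4$$
as long as $r\ge N^\delta$.

After $O(\log N)$ such moves, $0.9N^\delta\le r<N^\delta$. The remaining distance is at most $(|\bar v|+g/4)r\le(p-g/4)r$. W.o.p. a greedy path reaches the target column in time and can wait there, at a cost of $O(N^\delta)$ in $w$. Summing the costs proves the claim.

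*Step 2: an upper bound.* We claim that every path of duration at most $\tau$ has $w\prec\tau^\chi$.

Let $Z$ be the largest $w$ of a path between integer times in the box $\{|x|\le N^\delta\tau\}\times[0,\tau]$. Put $z=N^{5\delta}\tau^\chi$, and suppose $P(Z\ge z)>\frac12$.

Place $\lfloor N^\delta\rfloor$ translates of the box side by side, three columns apart. Let them start at time $T_1=\lceil N^{3\delta}\tau\rceil$, around column $\bar vT_1$. They are independent, so w.o.p. one contains a path with $w\ge z$. Reach its starting point by Step 1, follow it, and continue by $Q(\chi)$ until time $T=T_1+\tau$.

The resulting path has $w\ge1$. Since $X_T(a)\ge0$ always, we obtain $EX_T(a)>\Lambda(a)T$, contrary to Eq. (3). Thus $P(Z\ge z)\le\frac12$.

Set $t_0=0$. Let $t_{j+1}$ be the first integer time by which a path in the box, starting at an integer time no earlier than $t_j$, has gained $w\ge z$. Given $\mathcal F_{t_j}$, the probability of $t_{j+1}\le\tau$ is at most $\frac12$. So w.o.p. fewer than $N^\delta$ of these times occur in the box.

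Cutting a path at the times $t_j-1$ and $t_j$ leaves pieces with $w<z$ and pieces of unit duration. Hence $Z\le N^{7\delta}\tau^\chi$ w.o.p. Paths from the origin stay in the box w.o.p., and the claim follows.

*Step 3: improving the exponent.* We prove $Q(\chi')$ for $\chi'=\chi-\chi^2/2$, with $\xi'=1-\chi+\chi^2$.

Given a duration $\tau_*$, put $T_1=\lceil N^{3\delta}\tau_*^{\xi'}\rceil$ and $\tau=\tau_*-T_1$. If $\tau<\tau_*/2$, then $\tau_*\le N^{O(\delta)}$ and a constant path suffices. Otherwise, let $n=\lceil\tau^{1-2\chi'}\rceil$ and split $\Gamma_{n\tau}$ into $n$ blocks of duration $\tau$.

By Eq. (B2), w.o.p. this path stays within $R=N^\delta\tau^{1-\chi'}$ of the line $x=v_\sigma s$, and its blocks have mean $w$ at least $-N^\delta\tau^{\chi'}$. By Step 2, each block has $w\le N^\delta\tau^\chi$. A fraction at least $\tau^{\chi'-\chi}/3$ of the blocks therefore has
$$w\ge-2N^\delta\tau^{\chi'}.$$
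By translation invariance, a corridor of slope $v_\sigma$, half-width $R+1$ and duration $\tau$ contains a path of that duration with this property, with probability at least $\tau^{\chi'-\chi}/4$.

Place $\lceil N^\delta\tau^{\chi-\chi'}\rceil$ independent translates side by side, starting at time $T_1$ around column $\bar vT_1$. Their total width is $O(N^{2\delta}\tau^{\xi'})$, so Step 1 reaches all their starting points. W.o.p. one corridor contains the required path.

The cost of reaching it is at most $N^{2\delta}T_1^\chi$, and
$$\chi\xi'=\chi-\chi^2+\chi^3\le\chi'.$$
The combined path has duration $\tau_*$, with $-w\le N^{5\delta}\tau_*^{\chi'}$ and $|u|\le CT_1$. This proves $Q(\chi')$.

*Step 4: the contradiction.* Finitely many iterations give $Q(\chi)$ for some $\chi<\frac14$. Choose $\delta$ with $\chi+3\delta<\frac14$.

Split $\Gamma_{N^2}$ into $N$ blocks of duration $N$. By Eq. (B2), w.o.p. the block averages of both $f$ and $w$ are at least $-N^\delta$. By Eq. (B1) and Step 2, every block has $f\le N^{1/2+\delta}$ and $w\le N^{\chi+\delta}$.

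Apply Markov's inequality to the deficits from these two upper bounds. Some block then satisfies both
$$f\ge-5N^{1/2+\delta},\qquad w\ge-5N^{\chi+\delta}.$$
By Eq. (B1), the first inequality keeps the block within $N^{1/2+2\delta}$ of the line of slope $v_\sigma$ through its starting point. There are at most $N^3$ possible starting points. So with probability at least $N^{-4}$, such a confined path with $w\ge-5N^{\chi+\delta}$ starts at the origin.

Add independent horizontal rings at rate $\lambda=N^{-3/4-\delta}$ on all edges adjacent to this corridor. Their total space-time measure is $V=O(N^{3/2+2\delta})$. The path remains admissible, and its weight increases by a Poisson variable of mean $2N^{1/4-\delta}$.

Let $\mathcal E$ be the event that a path of duration $N$ from the origin has $w\ge N^{1/4-2\delta}$. Under the modified law $P'$, we have $P'(\mathcal E)\ge N^{-4}/2$. The density of this Poisson law satisfies
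$$E\big[(dP'/dP)^2\big]=e^{\lambda^2V/p}\le C.$$
The Cauchy–Schwarz inequality gives $P(\mathcal E)\ge cN^{-8}$, contradicting Step 2. ∎

*Proof of Lemma 2.* Call an open interval $(\alpha,\beta)\subset(-a_*,a_*)$ an *$\varepsilon$-step* if
$$\mu([\alpha+\varepsilon,\beta-\varepsilon])\ge\varepsilon.$$
The bounds on $\Lambda$ in Sec. II C show that $(-a_*,a_*)$ is a $(p_0/2)$-step.

Consider a $2\varepsilon$-step with $2\varepsilon\le\frac12$. Let $a$ be a median of $\mu$ on $[\alpha+2\varepsilon,\beta-2\varepsilon]$, and put $\eta=\varepsilon^M$.

- If $\mu([a-\eta,a+\eta])\ge\varepsilon$, Lemma 6 supplies mass $\eta/2$ on one side of $a$, at distances between $2\eta$ and $\varepsilon$.
- Otherwise, mass at least $\varepsilon/2$ in $[\alpha+2\varepsilon,\beta-2\varepsilon]$ lies beyond distance $\eta$ on one side of $a$. The opposite half of that interval, including $a$, has mass at least $\varepsilon$.

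In both cases we have two sets of mass at least $\eta/2$, separated by a gap of length $\eta$, and at distance at least $\varepsilon$ from $\alpha$ and $\beta$. Cutting in the middle of the gap gives two disjoint $(\eta/2)$-steps. Thus, with $M'=2M+1$, every $\varepsilon$-step with $\varepsilon\le\frac12$ contains two disjoint $\varepsilon^{M'}$-steps.

One splitting and the evenness of $\Lambda$ give a step in $(0,a_*)$. Choose $m$ with $(M')^m\le(5/4)^{2^m-1}$. Split through $m$ generations, keep the $2^m-1$ rightmost steps, and repeat the procedure on the leftmost one.

This produces disjoint intervals $I_0,I_1,\dots$, ordered from right to left. Each $I_k$ is a $d_k$-step, with $d_k$ nonincreasing and $\log(1/d_k)\le C(5/4)^k$. Let $b_k$ be the right endpoint of $I_k$. Convexity gives $0\le v_k^-\le v_k^+\le p$ and
$$v_k^--v_{k+1}^+\ge\mu\big([b_{k+1}+d_{k+1},\,b_k-d_k]\big)\ge d_k.\qquad∎$$
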